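\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,booktabs}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{assume}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\J}{\mathbf J}
\newcommand{\bP}{\mathbf P}
\newcommand{\W}{\mathbf W}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\Z}{\mathbf Z}
\newcommand{\G}{\mathbf G}
\newcommand{\I}{\mathbf I}
\newcommand{\bt}{\boldsymbol\theta}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
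\newcommand{\qi}{q^{\mathrm{iid}}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Av}{Av}

\title{Optimal inference on mixture models\\ with Ising labels on arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the labels of a mixture model follow an Ising model, the likelihood and the posterior are sums over exponentially many configurations. Procedures that are both tractable and optimal have been known only for special graphs or under correlation decay. We remove both restrictions. For every ferromagnetic coupling matrix with bounded row sums, we show that the posterior mean of a typical label is determined, to any prescribed accuracy, by a bounded number of observations. These are found by running short random walks on the graph. As a result, the Bayes risk of label recovery is asymptotically attained in polynomial time, on every graph and at every temperature. For the two-component Gaussian mixture we obtain a polynomial-time estimator of the mean. It is efficient for the direction of the mean in each fixed dimension $d\ge2$, and it attains the sharp minimax error for the whole vector when $1\ll d\ll n$. The proofs rest on a result about the Ising model itself: on any finite graph and at any temperature, it is locally an equal mixture of its plus and minus phases.
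\end{abstract}

\section{Introduction}
Hidden Markov random fields describe data whose latent classes vary smoothly over a network. The basic example, going back to image restoration \cite{GG,Besag}, has two classes and a ferromagnetic Ising prior. The optimal procedures in this model are easy to write down, but each involves a sum over all label configurations. In practice the sum is replaced by a mean-field, block or Monte Carlo approximation, and it is rarely known what the replacement costs. In this paper we show that a simple local approximation asymptotically costs nothing, whatever the network and however strong the dependence.

\subsection{Problem formulation and challenges}
Let $\J$ be a symmetric nonnegative $n\times n$ matrix with zero diagonal. The Ising model with couplings $\J$ and field $g\in\mathbb R^n$ is
\[
\QQ_g(z)\propto\exp\Big(\sum_{x<y}J_{xy}z_xz_y+\sum_xg_xz_x\Big),\qquad z\in\{-1,1\}^n .
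\]
The labels $\Z$ have zero field, and are observed through two densities $f_+,f_-$:
\begin{equation}\label{eq:model}
\Z\sim\QQ_0,\qquad Y_i\mid\Z\overset{\text{ind}}{\sim}f_{Z_i},\quad i=1,\dots,n .
\end{equation}
Our main example is the Gaussian mixture with an unknown mean $\bt\in\mathbb R^d\setminus\{0\}$,
\begin{equation}\label{eq:gmm}
\Z\sim\QQ_0,\qquad \X_i\mid\Z\overset{\text{ind}}{\sim}N_d(\bt Z_i,\I_d).
\end{equation}
The matrix $\J$ is known. We ask whether the labels and the mean can be estimated optimally in polynomial time.

Lee, Mukherjee and Mukherjee \cite{LMM} studied \eqref{eq:gmm} for fixed $d$. They found tractable efficient estimators of $\bt$ in two cases: at high temperature when the maximal degree is much larger than $\sqrt{n\log n}$, and at all temperatures on the complete graph. They left open the graphs on which the mean-field approximation fails, and sharp constants in growing dimension.

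Two obstacles arise on a general graph. First, the posterior is an Ising model whose fields have both signs. For worst-case fields, approximating its normalizing constant is as hard as approximately counting independent sets in bipartite graphs \cite{GJ}. Second, at low temperature the influence of a distant boundary need not decay. Nor can the boundary be discarded, since on an expander it is as large as the region it encloses. On such graphs local methods are strictly suboptimal in other inference problems \cite{EM}.

\subsection{Summary of results}
Our only assumption on $\J$ is the normalization used in \cite{LMM}, that its row sums are bounded. The bound may be arbitrarily large.

\begin{itemize}
\item In Section \ref{sec:labels} we show that optimal label recovery is local. The full posterior mean is approximated by the posterior mean given a bounded number of observations, uniformly over all graphs (Theorem \ref{thm:local}). The latter can be computed from a bounded number of draws from the \emph{prior}.
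\item In Section \ref{sec:phases} we give the two ingredients of the proof. One of them also shows that, near a typical vertex of any finite graph, the Ising model is an equal mixture of its plus and minus phases (Theorem \ref{thm:phases}).
\item In Section \ref{sec:mean} we return to \eqref{eq:gmm}. A one-step estimator built on the local posterior is efficient for $\bt/\|\bt\|$ when $d\ge2$ is fixed. It has the sharp minimax error for $\bt$ when $1\ll d\ll n$. We also determine exactly when ignoring the dependence loses information on the direction.
\end{itemize}
We do not prove efficiency for the scalar $\|\bt\|$. This one coordinate is negligible when $d\to\infty$, but not when $d$ is fixed. Table \ref{tab} compares the guarantees.

\begin{table}[h]
\centering\small
\caption{Optimality guarantees for tractable procedures.}\label{tab}
\begin{tabular}{lllll}
\toprule
 & Graph & Temperature & Dimension & Optimal for\\
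\midrule
\cite{LMM} & degree $\gg\sqrt{n\log n}$ & high & fixed & $\bt$\\
\cite{LMM} & complete & any & fixed & $\bt$\\
Corollary \ref{cor:alg} & any & any & any ($f_\pm$ known) & labels\\
Theorem \ref{thm:upper} & any & any & fixed, $d\ge2$ & $\bt/\|\bt\|$\\
Theorem \ref{thm:upper} & any & any & $1\ll d\ll n$ & $\bt$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Notations}
We write $\la\cdot\ra_g$ and $\Cov_g$ for expectation and covariance under $\QQ_g$. A scalar $h$ in place of a field means the constant field. Set $m^h_x=\la Z_x\ra_h$ and $Z_A=\prod_{x\in A}Z_x$. The vector $(Y_j)_{j\in T}$ is $\Y_T$, and $z^S$ is $z$ with the signs in $S$ reversed. A set is \emph{even} if it has even size. The Euclidean norm is $\|\cdot\|$, and $\dtv$ is total variation distance. For vectors, $O_p$ and $o_p$ refer to the Euclidean norm.

\section{Main results}
Fix constants $\beta,\kappa\ge1$.

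\begin{assume}[couplings]\label{ass:J}
Every row sum of $\J$ is at most $\beta$.
\end{assume}

\begin{assume}[observations]\label{ass:f}
The densities $f_\pm$ are positive, $\dtv(f_+,f_-)\ge1/\kappa$, and $\int f_+^2/f_-$ and $\int f_-^2/f_+$ are at most $\kappa$.
\end{assume}

Assumption \ref{ass:J} covers any graph at any fixed temperature, once the adjacency matrix is divided by the maximal degree. Assumption \ref{ass:f} covers Gaussian mixtures, Poisson mixtures and binary images with flipped pixels. Below, $\sup$ denotes the supremum over all $n$ and all models that satisfy these assumptions.

\subsection{Optimal label recovery is local}\label{sec:labels}
Graph balls can contain every vertex, so we use random neighborhoods instead.

\begin{defi}
Let $\bP$ be the transition matrix with $\bP(x,y)=J_{xy}/(2\beta)$ for $x\ne y$, and the remaining mass on the diagonal. For $N\ge1$, let $T_i$ be the set of vertices visited by $N$ walks of $N$ steps, started at $i$. All walks are independent of each other and of $(\Z,\Y)$.
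\end{defi}

The matrix $\bP$ is symmetric and positive semi-definite, and $|T_i|\le N^2+1$. For labels with law $\nu$, put
\[
\cE_i(\nu)=\EE\big(\EE[Z_i\mid\Y]-\EE[Z_i\mid\Y_{T_i}]\big)^2 .
\]
This is the increase in the mean squared error for $Z_i$ caused by discarding all data outside $T_i$. The outer expectation includes the walks.

\begin{thm}\label{thm:local}
Under Assumptions \ref{ass:J} and \ref{ass:f},
\[
\lim_{N\to\infty}\ \sup\ \frac1n\sum_{i=1}^n\cE_i(\QQ_0)=0 .
\]
\end{thm}

To compute the local posterior mean, draw $\Z^{(1)},\dots,\Z^{(R)}$ independently from $\QQ_0$, and reweight them separately at each vertex:
\begin{equation}\label{eq:alg}
\tilde Z_i=\frac{\sum_{r=1}^RZ_i^{(r)}\prod_{j\in T_i}f_{Z^{(r)}_j}(Y_j)}{\sum_{r=1}^R\prod_{j\in T_i}f_{Z^{(r)}_j}(Y_j)} .
\end{equation}
Write $\hat Z_i=\EE[Z_i\mid\Y]$ for the full posterior mean in \eqref{eq:model}.

\begin{cor}\label{cor:alg}
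For every $\eps>0$ there are $N$ and $R$, depending only on $(\eps,\beta,\kappa)$, such that
\[
\frac1n\sum_{i=1}^n\EE|\tilde Z_i-\hat Z_i|\le\eps .
\]
The expected fraction of labels misclassified by $\operatorname{sign}(\tilde Z_i)$ then exceeds the Bayes risk by at most $\eps$.
\end{cor}

\begin{remark}[Computing the estimator]
A zero-field ferromagnetic Ising model on any graph can be sampled, within total variation $\delta$, in time polynomial in $n$ and $1/\delta$ \cite{JS,RW}. Given the draws and the walks, \eqref{eq:alg} takes $O(n)$ operations. The choice $N=\lceil(\log n)^{1/3}\rceil$, $R=n$ gives one polynomial-time procedure whose excess risk tends to zero uniformly over all graphs.
\end{remark}

\subsection{One-sided stability and the two phases}\label{sec:phases}
The first ingredient bounds the value of distant data by a property of the prior alone: its response to a small \emph{increase} of the field.

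\begin{lemma}\label{lem:onesided}
Fix $h>0$. There is a sequence $c_N\to0$, depending only on $(h,\beta,\kappa)$, such that for every field $g\in\mathbb R^n$ and every $i$,
\[
\cE_i(\QQ_g)\le4\big(\la Z_i\ra_{g+h}-\la Z_i\ra_g\big)+c_N .
\]
\end{lemma}

With $g=0$ this handles vertices that have no spontaneous magnetization. At an ordered vertex we first read off the sign of the local phase from the data, and then apply the lemma within that phase. This works only if a small field cannot move the model to a phase of larger magnetization. The second ingredient excludes such a phase. It says that nearby labels are already as strongly correlated at zero field as their spontaneous magnetizations predict.

\begin{lemma}\label{lem:twopoint}
For every integer $r\ge1$,
\[
\lim_{h\downarrow0}\ \sup\ \frac1n\sum_{x,y}\bP^r(x,y)\big(m^h_xm^h_y-\la Z_xZ_y\ra_0\big)_+=0 .
\]
\end{lemma}

The same lemma identifies the local law of the labels.

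\begin{thm}\label{thm:phases}
For every $N$,
\[
\lim_{h\downarrow0}\ \sup\ \frac1n\sum_{i=1}^n\EE\,\dtv\Big(\QQ_0|_{T_i},\ \tfrac12(\QQ_h+\QQ_{-h})|_{T_i}\Big)=0 .
\]
\end{thm}

Because the supremum includes $n$, one may let $n\to\infty$ before $h\downarrow0$. In that order $\QQ_{\pm h}$ become the plus and minus phases. No value of the temperature is excluded.

\subsection{Efficient estimation of the mean}\label{sec:mean}
Consider \eqref{eq:gmm} as $n\to\infty$, along any sequence of couplings that satisfy Assumption \ref{ass:J}. Let $\X$ be the $n\times d$ data matrix and $P_{\bt}$ its law. Write $\bt=\rho u$ with $\|u\|=1$, and let $\Pi=\I_d-uu^\top$. Both $d$ and $\bt$ may depend on $n$, but $\rho$ stays in a fixed compact subset of $(0,\infty)$.

The posterior depends on the data only through $\Y=\X u$, which follows \eqref{eq:model} with $f_\pm=N(\pm\rho,1)$. The relevant information is
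\[
q_n=q_n(\rho)=\frac1n\EE\|\hat\Z\|^2\ \in[\qi,1],\qquad \qi=\EE\tanh^2(\rho Y_1).
\]

\begin{lemma}\label{lem:q}
The functions $q_n(\cdot)$ are equicontinuous on compact subsets of $(0,\infty)$. Moreover $\|\hat\Z\|^2/n=q_n+o_p(1)$ and $\Z^\top\hat\Z/n=q_n+o_p(1)$.
\end{lemma}

\paragraph{Lower bound.} Since $\bt$ is identified only up to sign, we use the loss $\ell(\hat\bt,\bt)=\min_\pm\|\hat\bt\pm\bt\|^2$.

\begin{thm}\label{thm:lower}
\textup{(a)} Fix $d\ge2$ and $\bt$. For every $a\perp u$,
\[
\log\frac{dP_{\bt+a/\sqrt n}}{dP_{\bt}}=a^\top\Delta_n-\frac{q_n}2\|a\|^2+o_p(1),\qquad\Delta_n=\frac{\Pi\X^\top\hat\Z}{\sqrt n},
\]
and $\Delta_n/\sqrt{q_n}\xrightarrow{d}N_d(0,\Pi)$ under $P_{\bt}$.

\textup{(b)} Let $d\to\infty$ and $d=o(n)$. For every estimator $\hat\bt$ and every $\eps\in(0,1)$,
\[
\sup_{\|\bt\|=\rho}P_{\bt}\Big(\ell(\hat\bt,\bt)>(1-\eps)\frac d{nq_n}\Big)\to1 .
\]
\end{thm}

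By (a) and the convolution theorem \cite[Theorem 8.8]{vdV}, along any subsequence on which $q_n\to q$, a regular estimator of $u$ has asymptotic covariance at least $\Pi/(\rho^2q)$.

\paragraph{Upper bound.} The estimator has a tuning parameter $\alpha\in(0,1/2)$ and three steps.
\begin{enumerate}
\item Draw an independent standard Gaussian $n\times d$ matrix $\tilde\G$, and set
\[
\X'=\sqrt\alpha\,\X+\sqrt{1-\alpha}\,\tilde\G,\qquad\X''=\sqrt{1-\alpha}\,\X-\sqrt\alpha\,\tilde\G .
\]
Let $\tilde u$ be a leading unit eigenvector of $\X'^\top\X'$, with a random sign.
\item Put $\tilde\rho=(\|\X''\tilde u\|^2/n-1)_+^{1/2}$. Compute $\tilde\Z$ by \eqref{eq:alg} from the observations $\X''\tilde u$, with $f_\pm=N(\pm\tilde\rho,1)$. Take $N,R$ from Corollary \ref{cor:alg} with $\eps=\alpha^2$.
\item Return
\[
\hat\bt^{\rm loc}_n=\frac1{\sqrt{1-\alpha}}\Big(\tilde\rho\,\tilde u+\frac{(\I_d-\tilde u\tilde u^\top)\X''^\top\tilde\Z}{\|\tilde\Z\|^2}\Big).
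\]
\end{enumerate}

\begin{thm}\label{thm:upper}
Let $2\le d=o(n)$. If $\alpha\to0$ slowly enough, at a rate that depends only on $\beta$, the range of $\rho$ and the sequence of dimensions, then $\hat\bt^{\rm loc}_n$ is computable in polynomial time. For a suitable sign, it satisfies
\[
\sqrt{nq_n}\,\big(\pm\hat\bt^{\rm loc}_n-\bt\big)=\zeta_n+O_p(1)\,u+o_p(\sqrt d),\qquad\zeta_n\sim N_d(0,\Pi).
\]
\end{thm}

The expansion holds along every sequence of parameters. So for fixed $d$ the direction of $\hat\bt_n^{\rm loc}$ is regular and efficient. When $d\to\infty$,
\[
\ell(\hat\bt^{\rm loc}_n,\bt)=(1+o_p(1))\frac d{nq_n},
\]
which matches Theorem \ref{thm:lower}(b) although the estimator does not know $\rho$.

Finally, consider the maximum likelihood estimator computed as if the labels were independent. By \cite[Theorem 2.2]{LMM}, for fixed $d$ its asymptotic variance in each direction orthogonal to $u$ is $1/\qi$.

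\begin{cor}\label{cor:naive}
Let $e_n=n^{-1}\sum_{i,j}J_{ij}\la Z_iZ_j\ra_0$. There are $c,C>0$, depending only on $(\beta,\rho)$, such that
\[
c\,e_n^2\le q_n-\qi\le C\sqrt{e_n}.
\]
Hence that estimator is efficient for the direction if and only if $e_n\to0$.
\end{cor}

Since $\la Z_iZ_j\ra_0\ge\tanh J_{ij}$, efficiency forces the mean-field property $\sum_{i,j}J_{ij}^2=o(n)$. This confirms an expectation stated in \cite{LMM}.

\section{Discussion}
\subsection{Connections with literature}
\noindent\emph{Hidden Markov random fields.} The posterior mode in \eqref{eq:model} can be found by a minimum cut \cite{GPS}, but it does not minimize the misclassification rate. On lattices, Comets and Gidas \cite{CG} proved consistency of maximum likelihood. Lai and Lim \cite{LL} obtained efficient block estimators for spatio-temporal fields under correlation decay. Sampling guarantees for the random field Ising model on lattices also use such decay \cite{EEGP}. For Markov chain labels, see \cite{ZW,KN} for high-dimensional rates and \cite{KaN} for label recovery. The closest statistical work is \cite{LMM}.

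\medskip\noindent\emph{Local algorithms.} El Alaoui and Montanari \cite{EM} showed, for independent labels observed along edges, that local algorithms are near optimal on amenable graphs and can fail on random regular graphs. For the Ising broadcast process on trees, the irrelevance of a distant boundary given noisy labels was studied in \cite{ACGP} and proved in \cite{YP}. Rebeschini and van Handel used monotonicity to compare the phases of a random field before and after observation \cite{RvH1}, and the second step in our proof of Lemma \ref{lem:onesided} is in the same spirit. The local reweighting in \eqref{eq:alg} resembles their block particle filter \cite{RvH2}. To our knowledge, no earlier result gives Bayes optimality on all graphs at all temperatures.

\medskip\noindent\emph{Phases of the Ising model.} Local convergence to the equal mixture of the two phases was proved for graphs converging to a regular tree in \cite{MMS}, and for other tree limits under a continuity assumption in \cite{BD}. On infinite graphs, related results are known for lattices \cite{Bod,ADS}, amenable transitive graphs \cite{Rao} and nonamenable groups \cite{Hut}. Theorem \ref{thm:phases} needs no symmetry and no degree bound.

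Its proof adapts several known ideas. Comparing two models by random currents, together with a Burton--Keane count \cite{BK}, is the strategy of \cite{ADS,Rao}. The first half of Lemma \ref{lem:unique} is the argument of \cite{AKN}, in the ``two-ghost'' form used in \cite{Hut}. The cluster swap in Section \ref{sec:pf-onesided} is also known \cite{RMC,AHP}.

\subsection{Future research directions}
\noindent\emph{The norm of the mean.} Efficiency for $\|\bt\|$ requires the posterior mean of $\sum_iY_iZ_i$ to accuracy $o(\sqrt n)$, while Theorem \ref{thm:local} gives $o(n)$. We do not know whether local asymptotic normality in this direction holds on every graph.

\medskip\noindent\emph{Size of the neighborhoods.} Our argument gives no explicit rate in Theorem \ref{thm:local}. A polynomial dependence of $N$ on $1/\eps$ would be of practical interest.

\medskip\noindent\emph{More classes.} Both ingredients use special features of two ferromagnetic classes. The Potts model can have a third phase at its transition, so it needs a different argument.

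\subsection{Proof organization}
Section \ref{sec:pf-onesided} proves Lemma \ref{lem:onesided}. Section \ref{sec:pf-local} derives Theorems \ref{thm:local} and \ref{thm:phases} and Corollary \ref{cor:alg} from Lemmas \ref{lem:onesided} and \ref{lem:twopoint}. Section \ref{sec:pf-mean} proves the results on the mean. Lemma \ref{lem:twopoint} concerns only the prior, and is proved in the Appendix.

\section{Proof of results in Section 2}
We use three classical inequalities \cite{FV,GHS}.
\begin{itemize}
\item (FKG) For any $g$, increasing functions are positively correlated under $\QQ_g$, and $\QQ_g$ is stochastically increasing in $g$.
\item (GKS) For $g\ge0$, $\la Z_A\ra_g\ge0$ and $\Cov_g(Z_A,Z_B)\ge0$. Hence $\la Z_A\ra_g$ is nondecreasing in $g$ and in $\J$.
\item (GHS) For $g\ge0$, $\Cov_g(Z_x,Z_y)$ is nonincreasing in $g$.
\end{itemize}
By GHS, $h\mapsto m_x^h$ is concave on $[0,\infty)$. Therefore, for $h>0$ and $g\ge0$,
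\begin{equation}\label{eq:ghs}
\sum_y\Cov_h(Z_x,Z_y)\le\frac1h,\qquad\la Z_x\ra_{g+h}\le m_x^h+\frac{\max_yg_y}h .
\end{equation}
The functions $\sum_{x\in A}z_x\pm z_A$ are increasing. So FKG gives, for $g\le g'$,
\begin{equation}\label{eq:fkg}
|\la Z_A\ra_{g'}-\la Z_A\ra_g|\le\sum_{x\in A}\big(\la Z_x\ra_{g'}-\la Z_x\ra_g\big),\qquad
\Cov_g(Z_A,Z_B)\le\sum_{x\in A,\,y\in B}\Cov_g(Z_x,Z_y).
\end{equation}

\subsection{Proof of Lemma \ref{lem:onesided}}\label{sec:pf-onesided}
In this proof $\Z\sim\QQ_g$, and $\hat Z_i$ is the posterior mean for this prior. Fix a set $T\ni i$. The law $\mu$ of $\Z$ given $\Y_T$ is an Ising model with couplings $\J$, in which the field at $j\in T$ has been increased by
\[
\lambda_j=\tfrac12\log\big(f_+(Y_j)/f_-(Y_j)\big).
\]
Let $\mu^h$ be obtained from $\mu$ by adding $h$ to every field. It is the posterior for the prior $\QQ_{g+h}$.

\medskip\textbf{Step 1: Swapping a cluster.} Given $\Y_T$, draw $\sigma,\sigma'$ independently from $\mu$. Put $v=(\sigma+\sigma')/2$, $\tau=(\sigma-\sigma')/2$ and $D=\{x:\tau_x\ne0\}$. Mark each pair $e$ independently with probability $p_e=1-e^{-4J_e}$. Call $e=xy$ \emph{open} if it is marked and $\tau_x=\tau_y\ne0$. Let $\cK$ be the open cluster of $i$ if $i\in D$, and the empty set otherwise.

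We have $\sigma_x\sigma_y+\sigma_x'\sigma_y'=2(v_xv_y+\tau_x\tau_y)$, and the fields act only on $v$. For $e=xy\subset D$,
\[
e^{2J_e\tau_x\tau_y}=e^{2J_e}\big(1-p_e+p_e1\{\tau_x=\tau_y\}\big).
\]
Hence, given $v$ and the set of open pairs, $\tau$ is uniform among the sign vectors on $D$ that are constant on open clusters. In particular, exchanging $\sigma$ and $\sigma'$ on $\cK$ preserves the joint law.

Define $F(z)=\EE[\hat Z_i\mid\Z=z,\Y_T]\in[-1,1]$. It depends on $z$ only through the coordinates outside $T$. The exchange reverses the sign of $\sigma_i-\sigma_i'$, so
\begin{equation}\label{eq:swap}
\EE\big(\hat Z_i-\EE[Z_i\mid\Y_T]\big)^2=\EE\big[(\sigma_i-\sigma_i')F(\sigma)\big]\le\EE\big|F(\sigma)-F(\sigma^{\cK\setminus T})\big| .
\end{equation}

\textbf{Step 2: Large clusters.} Let $K=\lceil1/h\rceil$. Suppose for a moment that $\sigma$ is drawn from $\mu^h$. A configuration with $\tau_i=1$ then has $e^{2h|\cK|}$ times the weight of the exchanged one. Thus
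\[
\mu^h(Z_i)-\mu(Z_i)=2\,\EE_{\mu^h\otimes\mu}\big[(1-e^{-2h|\cK|})1\{\tau_i=1\}\big].
\]
For fixed marks and $\sigma'$, the integrand is increasing in $\sigma$. By FKG and symmetry, the right side is at least
\[
\EE_{\mu\otimes\mu}\big[1-e^{-2h|\cK|}\big]\ge\tfrac12\PP(|\cK|>K\mid\Y_T).
\]

Next, $\mu^h(Z_i)$ is increasing in each $\lambda_j$, and $\lambda_j$ is stochastically larger under $f_+$ than under $f_-$. So the expectation of $\mu^h(Z_i)$ can only increase if the labels are drawn from $\QQ_{g+h}$ instead of $\QQ_g$. In that case it equals $\la Z_i\ra_{g+h}$. Since $\EE\mu(Z_i)=\la Z_i\ra_g$, we conclude that
\begin{equation}\label{eq:large}
\PP(|\cK|>K)\le2\big(\la Z_i\ra_{g+h}-\la Z_i\ra_g\big).
\end{equation}

\textbf{Step 3: Small clusters.} For $\gamma\in(0,1)$ let
\[
T^\gamma=\Big\{j:\sum_{r=0}^{K-1}(4\J)^r(i,j)\ge\gamma\Big\},
\]
and suppose that $T\supseteq T^\gamma$. Put $S=\cK\setminus T$ if $|\cK|\le K$, and $S=\emptyset$ otherwise. Condition on $(\Y_T,\sigma,\sigma')$, so that only the marks are random. A union bound over marked paths gives $\PP(j\in S)\le\gamma$ for all $j$. Therefore $k$ independent copies $S_1,\dots,S_k$ of $S$ are pairwise disjoint, except with probability at most $k^2K\gamma$.

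Let $\Lambda_S=\prod_{j\in S}f_{-\sigma_j}(Y_j)/f_{\sigma_j}(Y_j)$. When the observations outside $T$ are generated from the labels $\sigma$,
\[
F(\sigma^S)-F(\sigma)=\EE[\hat Z_i(\Lambda_S-1)].
\]
For disjoint sets, the variables $\Lambda_{S_a}-1$ are orthogonal and have second moments at most $\kappa^K$. Bessel's inequality gives $\sum_a(F(\sigma^{S_a})-F(\sigma))^2\le\kappa^K$. Averaging over $a$,
\begin{equation}\label{eq:small}
\EE|F(\sigma^S)-F(\sigma)|\le\sqrt{\kappa^K/k}+2k^2K\gamma .
\end{equation}
This is as small as we wish if $k$ is large and then $\gamma$ is small.

Finally, $|T^\gamma|\le K(4\beta)^K/\gamma$. Since $4\J\le8\beta\bP$ entrywise, a walk of $K$ steps visits any given $j\in T^\gamma$ with probability at least $\gamma/(K(8\beta)^K)$. So $\PP(T_i\supseteq T^\gamma)\to1$ uniformly as $N\to\infty$. Combining \eqref{eq:swap}, \eqref{eq:large} and \eqref{eq:small} proves the lemma. \qed

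\subsection{Proof of Theorems \ref{thm:local} and \ref{thm:phases} and Corollary \ref{cor:alg}}\label{sec:pf-local}
We argue along an arbitrary sequence of models, whose sizes need not diverge. To avoid extracting subsequences, fix a nonprincipal ultrafilter on the index set of the sequence. For a vector $a=(a_i)$ attached to each model, let $\Av a$ be the limit of $n^{-1}\sum_ia_i$ along the ultrafilter. Define
\[
m_*=\lim_{h\downarrow0}\Av m^h,\qquad\Delta(h)=\Av m^h-m_* .
\]
Then $\Delta(h)\downarrow0$ as $h\downarrow0$.

The local phase will be measured by a diffuse average of the labels. For an integer $t\ge1$ and $\eta\in(0,1)$, set
\begin{equation}\label{eq:W}
\W(i,x)=\bP^t(i,x)\,1\{\bP^t(i,x)\le\eta\},\qquad M_i=\sum_x\W(i,x)Z_x .
\end{equation}
The matrix $\W$ is symmetric and substochastic. The next lemma shows that the truncation loses little magnetization. It does not use Lemma \ref{lem:twopoint}.

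\begin{lemma}\label{lem:trunc}
We have $\Av(\bP^t-\W)m^h\le\Delta(h)+C_\eta t^{-1/2}$, where $C_\eta$ depends only on $(\eta,\beta)$.
\end{lemma}

\begin{proof}
Suppose that $\bP^t(i,x)>\eta$ for some $i$, and let $w=\bP^t(x,\cdot)$. The spectrum of $\bP$ lies in $[0,1]$, so $w_x\ge\|w\|^2>\eta^2$ and
\[
\sum_{y<z}J_{yz}(w_y-w_z)^2=2\beta\,w^\top(\I-\bP)w\le\beta/t .
\]
For $a\in[\eta^2/2,\eta^2]$, the set $S_a=\{y:w_y>a\}$ contains $x$ and has at most $2/\eta^2$ elements. Let $J(S_a)$ be the total coupling between $S_a$ and its complement. By Cauchy--Schwarz over the pairs that meet $S_{\eta^2/2}$,
\[
\int_{\eta^2/2}^{\eta^2}J(S_a)\,da\le\sqrt{2\beta/\eta^2}\,\sqrt{\beta/t}.
\]
Hence $J(S_a)\le C_\eta t^{-1/2}$ for some $a$.

Now take $h'\in(0,h)$. Under $\QQ_{h'}$, given the labels outside $S_a$, the fields acting on $S_a$ have total absolute value at most $h'|S_a|+J(S_a)$. A magnetization vanishes at zero field and is $1$-Lipschitz in each field. Thus $m_x^{h'}\le2h'/\eta^2+C_\eta t^{-1/2}$, and every entry of $(\bP^t-\W)m^{h'}$ obeys the same bound. Also $\Av(\bP^t-\W)(m^h-m^{h'})\le\Delta(h)$. Let $h'\downarrow0$.
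\end{proof}

Apply Lemma \ref{lem:twopoint} with a field $h'\downarrow0$, and use $\Av(m^h-m^{h'})\le\Delta(h)$. This gives, for \emph{every} $r\ge1$,
\begin{equation}\label{eq:key}
\Av\Big[\sum_y\bP^r(i,y)\big(m_i^hm_y^h-\la Z_iZ_y\ra_0\big)_+\Big]\le2\Delta(h).
\end{equation}

Fix $\eps\in(0,1)$. Put $L=\eps^{-3}$ and $b_i=(\W m^h)_i$, and call $i$ \emph{ordered} if $b_i\ge\eps^2$. Define a field $g^i$ by $g^i=L\,\W(i,\cdot)$ if $i$ is ordered, and $g^i=0$ otherwise. In the rest of this subsection, $o(1)$ denotes a term that vanishes when we let $t\to\infty$, then $\eta\to0$, and then $h\to0$, with $\eps$ fixed. For example, $C_\eta t^{-1/2}$, $\eta/h$ and $\Delta(h)$ are all $o(1)$.

The next lemma says that $g^i$ selects the plus phase near $i$, and changes the prior in no other way.

\begin{lemma}\label{lem:select}
For each fixed $r\ge0$, the following hold.
\begin{itemize}
\item[\textup{(a)}] $\Av\dtv\big(\QQ_0,\tfrac12(\QQ_{g^i}+\QQ_{-g^i})\big)=o(1)$.
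\item[\textup{(b)}] $\Av\sum_x\bP^r(i,x)\big(\la Z_x\ra_{g^i+h}-\la Z_x\ra_{g^i}\big)\le4\eps+o(1)$.
\item[\textup{(c)}] $\Av\big[1\{i\text{ ordered}\}\,\QQ_{g^i}(M_i<\eps^2/2)\big]\le2\eps+o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Step 1: $|M_i|$ concentrates.} Under $\QQ_h$, the variable $M_i$ has mean $b_i$, and variance at most $\eta/h$ by \eqref{eq:ghs}. By GKS,
\[
\la M_i^4\ra_0\le\la M_i^4\ra_h\le b_i^4+4\sqrt{\eta/h}.
\]
Therefore
\[
\big\la(|M_i|-b_i)^4\big\ra_0\le\big\la(M_i^2-b_i^2)^2\big\ra_0\le4\sqrt{\eta/h}+2\big(b_i^2-\la M_i^2\ra_0\big)_+ .
\]
By \eqref{eq:key} with $2t$ steps, the last term has average $o(1)$. So $s_i:=\la\,||M_i|-b_i|\,\ra_0$ satisfies $\Av s=o(1)$. Similarly, \eqref{eq:key} with $r+t$ steps gives
\begin{equation}\label{eq:cross}
\Av\sum_x\bP^r(i,x)\big(m_x^hb_i-\la Z_xM_i\ra_0\big)_+=o(1).
\end{equation}

\textbf{Step 2: Ordered vertices.} Let $i$ be ordered. Constants in $O(\cdot)$ depend only on $\eps$. Since $\QQ_0$ is symmetric,
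\[
\frac{d\QQ_{\pm g^i}}{d\QQ_0}=\frac{\cosh LM_i}{\la\cosh LM_i\ra_0}\,(1\pm\tanh LM_i).
\]
The first factor is within $O(s_i)$ of $1$ in $L^1(\QQ_0)$. This proves (a).

Outside an event of $\QQ_0$-probability $O(s_i)$ we have $|M_i|\ge\eps^2/2$. If $M_i\le-\eps^2/2$, then $1+\tanh LM_i\le2\eps$, because $1-\tanh y\le1/y$ for $y>0$. This proves (c).

The function $y\mapsto\tanh(Ly)-y\tanh(Lb_i)/b_i$ vanishes at $\pm b_i$ and is $2L$-Lipschitz. As $\tanh(Lb_i)\ge1-\eps$, we get
\[
\la Z_x\ra_{g^i}=\frac{\tanh Lb_i}{b_i}\la Z_xM_i\ra_0+O(s_i)\ \ge\ m_x^h-\eps-\eps^{-2}\big(m_x^hb_i-\la Z_xM_i\ra_0\big)_+-O(s_i).
\]
On the other hand, \eqref{eq:ghs} gives $\la Z_x\ra_{g^i+h}\le m_x^h+L\eta/h$. By \eqref{eq:cross}, the ordered vertices contribute at most $\eps+o(1)$ to (b).

\textbf{Step 3: The other vertices.} They contribute $\Av[a_i1\{b_i<\eps^2\}]$ to (b), where $a=\bP^rm^h$. Take $t\ge r$. By Lemma \ref{lem:trunc} and Markov's inequality, this is at most
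\[
\Av\big[a_i1\{(\bP^{t-r}a)_i<2\eps^2\}\big]+o(1).
\]
Let $B=\{i:a_i\ge\eps,\ (\bP^{t-r}a)_i<2\eps^2\}$. Since $\bP^{t-r}$ is positive semi-definite and fixes the constants,
\[
2\eps^2|B|\ge1_B^\top\bP^{t-r}a\ge\eps\,1_B^\top\bP^{t-r}1_B\ge\eps|B|^2/n .
\]
So $|B|\le2\eps n$, and the contribution is at most $3\eps+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
It suffices to show that $\Av\cE_i(\QQ_0)=0$ whenever $N\to\infty$ along the sequence of models. By Lemma \ref{lem:onesided} and Lemma \ref{lem:select}(b) with $r=0$,
\[
\Av\cE_i(\QQ_{g^i})\le16\eps+o(1).
\]
The same bound holds for $\QQ_{-g^i}$, by reversing all labels and exchanging $f_+$ with $f_-$. If $i$ is not ordered, both measures equal $\QQ_0$.

Let $i$ be ordered. Draw a fair sign $\varsigma$, and then draw $\Z$ from $\QQ_{\varsigma g^i}$. We estimate $\varsigma$ from $\Y_{T_i}$ as follows. Since $\dtv(f_+,f_-)\ge1/\kappa$, some affine function $\psi$ of an indicator has $|\psi|\le2\kappa$ and $\EE[\psi(Y_x)\mid\Z]=Z_x$. Let $x_1,\dots,x_N$ be the positions at time $t$ of the walks that form $T_i$, and put
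\[
\tilde M_i=\frac1N\sum_{a=1}^N\psi(Y_{x_a})\,1\{\W(i,x_a)>0\}.
\]
Given the labels, $\EE(\tilde M_i-M_i)^2\le4\kappa^2(N^{-1}+\eta)$. So $\operatorname{sign}(\tilde M_i)$ differs from $\varsigma$ with probability at most
\[
p_i:=\QQ_{g^i}(M_i<\eps^2/2)+16\kappa^2\eps^{-4}(N^{-1}+\eta).
\]

Under this mixture prior, revealing $\varsigma$ can only reduce the Bayes risk based on $\Y$. The Bayes risk based on $\Y_{T_i}$ is at most that of the rule which uses the estimated sign in place of $\varsigma$. All squared errors are at most $4$. Passing back to the prior $\QQ_0$, we obtain
\[
\cE_i(\QQ_0)\le\tfrac12\cE_i(\QQ_{g^i})+\tfrac12\cE_i(\QQ_{-g^i})+4p_i+8\,\dtv\big(\QQ_0,\tfrac12(\QQ_{g^i}+\QQ_{-g^i})\big).
\]
Lemma \ref{lem:select} now gives $\Av\cE_i(\QQ_0)\le24\eps+o(1)$. The left side does not depend on $t,\eta,h$ or $\eps$, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:phases}]
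Both laws in the statement are symmetric. Their distance is therefore at most
\[
D_i(h)=\sum_{A\subseteq T_i\text{ even}}\big(\la Z_A\ra_h-\la Z_A\ra_0\big).
\]
By GKS each term is nonnegative and nondecreasing in $h$. So it suffices to prove that $\Av\EE D_i(h)\to0$ as $h\downarrow0$, for every sequence of models.

Pass from the field $h$ to $g^i+h$, then to $g^i$, and then to $0$. By \eqref{eq:ghs} and \eqref{eq:fkg}, each term of $D_i(h)$ is at most
\[
|T_i|\frac{L\eta}h+\sum_{x\in T_i}\big(\la Z_x\ra_{g^i+h}-\la Z_x\ra_{g^i}\big)+2\dtv\big(\QQ_0,\tfrac12(\QQ_{g^i}+\QQ_{-g^i})\big).
\]
Since $\PP(x\in T_i)\le N\sum_{r=0}^N\bP^r(i,x)$, Lemma \ref{lem:select} gives $\Av\EE D_i(h)\le C_N\eps+o(1)$. As $\eps$ is arbitrary, the claim follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:alg}]
The estimator \eqref{eq:alg} is the posterior mean given $\Y_{T_i}$ when the prior on $T_i$ is replaced by the empirical law of the draws. Let $\delta$ be the total variation distance between these two priors. Then $\EE\delta\le\sqrt{2^{N^2+1}/R}$.

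Write the two posterior means as $a/p$ and $\tilde a/\tilde p$, where $p,\tilde p$ are the marginal densities of $\Y_{T_i}$. Since $|\tilde a|\le\tilde p$,
\[
\int p\,|a/p-\tilde a/\tilde p|\le\int|a-\tilde a|+\int|p-\tilde p|\le4\delta .
\]
Choose $N$ by Theorem \ref{thm:local}, and then $R$. Finally, the excess misclassification probability at $i$ is $\EE\big[|\hat Z_i|1\{\operatorname{sign}\tilde Z_i\ne\operatorname{sign}\hat Z_i\}\big]\le\EE|\tilde Z_i-\hat Z_i|$.
\end{proof}

\subsection{Proof of results in Section \ref{sec:mean}}\label{sec:pf-mean}
Assumption \ref{ass:f} holds for $N(\pm\rho,1)$ with one $\kappa$ on any compact range of $\rho$. Posterior covariances are nonnegative by FKG. So for every $v\in[-1,1]^n$,
\begin{equation}\label{eq:thermal}
\Var(v^\top\Z\mid\Y)\le\Var\Big(\sum_iZ_i\,\Big|\,\Y\Big),\qquad
\EE\Var\Big(\sum_iZ_i\,\Big|\,\Y\Big)\le\EE\Big(\sum_i\Big(Z_i-\frac{Y_i}\rho\Big)\Big)^2=\frac n{\rho^2}.
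\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:q}]
Let $V=n^{-1}\sum_i\EE[Z_i\mid\Y_{T_i}]^2$. By Theorem \ref{thm:local}, $V$ approximates $\|\hat\Z\|^2/n$ in $L^2$ as $N\to\infty$, uniformly. For fixed $N$, the joint law of $Z_i$ and $\Y_{T_i}$ is uniformly Lipschitz in $\rho$ for total variation. Hence so is $\EE V$, and equicontinuity follows.

To prove that $\|\hat\Z\|^2/n$ concentrates, it is enough to show for fixed $N$ that the variance of $V$ given the walks tends to zero in mean. Since $\bP$ is doubly stochastic, $\sum_i\PP(x\in T_i)\le N(N+1)$ for every $x$. So on average only $O(n)$ pairs $T_i,T_j$ intersect, and the variance of $V$ given also $\Z$ has mean $O(1/n)$.

The conditional mean of the $i$th term given $\Z$ is unchanged when $\Z$ is reversed. It is thus a combination of the $Z_A$ with $A\subseteq T_i$ even, with coefficients in $[-1,1]$. By GKS and \eqref{eq:fkg}, for any $h>0$,
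\[
0\le\Cov_0(Z_A,Z_B)\le\sum_{x\in A,\,y\in B}\Cov_h(Z_x,Z_y)+\big(\la Z_A\ra_h-\la Z_A\ra_0\big)+\big(\la Z_B\ra_h-\la Z_B\ra_0\big).
\]
By \eqref{eq:ghs}, the first term contributes $O(1/(hn))$ to the expected variance. By Theorem \ref{thm:phases}, the other two contribute an amount that vanishes as $h\downarrow0$, uniformly in $n$. This proves the concentration.

Lastly, $(\Z-\hat\Z)^\top\hat\Z=O_p(\sqrt n)$ by \eqref{eq:thermal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
(a) The vector $\xi=\X a/\sqrt n\sim N_n(0,\|a\|^2\I/n)$ is independent of $(\Z,\Y)$. Let $\mu$ be the posterior given $\Y$. The likelihood ratio and its proposed approximation are
\[
\Lambda=\EE_{\sigma\sim\mu}\exp\big(\xi^\top\sigma-\|a\|^2/2\big),\qquad
\Lambda_0=\exp\big(\xi^\top\hat\Z-\|a\|^2\|\hat\Z\|^2/(2n)\big).
\]
Integrating over $\xi$,
\[
\EE[(\Lambda-\Lambda_0)^2\mid\Y]=\EE_{\mu\otimes\mu}\Big[e^{\|a\|^2\sigma^\top\sigma'/n}-2e^{\|a\|^2\sigma^\top\hat\Z/n}+e^{\|a\|^2\|\hat\Z\|^2/n}\Big].
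\]
The three exponents are bounded, and by \eqref{eq:thermal} they differ by $o_p(1)$. Hence $\Lambda-\Lambda_0=o_p(1)$. As $\log\Lambda_0=O_p(1)$, we get $\log\Lambda=\log\Lambda_0+o_p(1)$. Given $\Y$, $\Delta_n$ is centered normal with covariance $\Pi\|\hat\Z\|^2/n$. Lemma \ref{lem:q} finishes the proof.

(b) We use the integration by parts behind the van Trees inequality \cite{GL}, with a cutoff. Let $u$ be uniform on the unit sphere. The gradient of the log-likelihood along the sphere is $S=\rho\,\Pi\X^\top\hat\Z$. Given $u$ and $\Y$, $\|S\|^2$ is $\rho^2\|\hat\Z\|^2$ times a $\chi^2_{d-1}$ variable. By Lemma \ref{lem:q}, $\|S\|/\sqrt{\rho^2nq_nd}\to1$ in probability, and also in $L^1$ because its second moment is bounded.

Let $w$ be a unit vector parallel to $\hat\bt$, and put $c=w^\top u$ and $y=1-c^2$. Then $\ell(\hat\bt,\bt)\ge\rho^2y$. Set $y_n=d/(\rho^2nq_n)$, which tends to zero. Let $\phi(y)=\chi(y/y_n)$, where $\chi$ is smooth with values in $[0,1]$, equals $1$ on $[0,1-\eps]$, and vanishes beyond $1-\eps/2$.

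The tangent field $U=c\,\phi(y)(w-cu)$ has norm at most $\phi(y)\sqrt y$, and
\[
-\operatorname{div}U=(d-1)c^2\phi(y)-y\phi(y)+2c^2y\phi'(y).
\]
Integration by parts on the sphere gives $\EE[-\operatorname{div}U]=\EE[U^\top S]$. Therefore
\[
(d-1)(1-y_n)\EE\phi(y)-O(1)\le d\sqrt{1-\eps/2}\,\big(\EE\phi(y)+o(1)\big).
\]
As $d\to\infty$, this forces $\EE\phi(y)\to0$. So $\PP(y\le(1-\eps)y_n)\to0$, which implies the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
First fix $\alpha$. Constants in $O_p(\cdot)$ will not depend on $\alpha$. We have
\[
\X'=\sqrt\alpha\,\Z\bt^\top+\G',\qquad\X''=\sqrt{1-\alpha}\,\Z\bt^\top+\G'',
\]
where $\G',\G''$ are standard Gaussian matrices, independent of each other and of $\Z$. The sign of $\tilde u^\top u$ is independent of $\Z$. We may therefore multiply $(\bt,\Z)$ by it, and assume that $\tilde u^\top u\ge0$.

\textbf{Step 1: The pilot.} In operator norm, $n^{-1}\X'^\top\X'=\I_d+\alpha\bt\bt^\top+O_p(\sqrt{d/n})$. The Davis--Kahan inequality gives
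\[
\|\tilde u-u\|=O_p(\alpha^{-1}\sqrt{d/n}).
\]
Put $\rho_0=\sqrt{1-\alpha}\,\rho$. Then $\X''\tilde u=\rho_0(\tilde u^\top u)\Z+\xi$, where $\xi=\G''\tilde u$ is standard Gaussian and independent of $(\Z,\tilde u)$. Hence $\tilde\rho=\rho_0\tilde u^\top u+O_p(n^{-1/2})$.

\textbf{Step 2: The labels.} The estimate $\tilde Z_i$ is $1$-Lipschitz in each of the fields $\tilde\rho(\X''\tilde u)_j$, $j\in T_i$. These differ from $\rho_0(\rho_0Z_j+\xi_j)$ by at most $o_p(1)(1+|\xi_j|)$, with one $o_p(1)$ term for all $j$. Up to an average error of $o_p(1)$, then, $\tilde\Z$ is the estimator \eqref{eq:alg} in model \eqref{eq:model} with $f_\pm=N(\pm\rho_0,1)$. By Corollary \ref{cor:alg} and Lemma \ref{lem:q},
\begin{equation}\label{eq:overlap}
\frac{\Z^\top\tilde\Z}n\ \text{ and }\ \frac{\|\tilde\Z\|^2}n\quad\text{both equal}\quad q_n(\rho_0)+O_p(\alpha^2)+o_p(1).
\end{equation}

\textbf{Step 3: The expansion.} With $\tilde\Pi=\I_d-\tilde u\tilde u^\top$,
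\[
\hat\bt^{\rm loc}_n-\bt=O_p(n^{-1/2})\,\tilde u+\Big(\frac{\Z^\top\tilde\Z}{\|\tilde\Z\|^2}-1\Big)\tilde\Pi\bt+\frac{\tilde\zeta}{\sqrt{1-\alpha}\,\|\tilde\Z\|},\qquad
\tilde\zeta=\frac{\tilde\Pi\G''^\top\tilde\Z}{\|\tilde\Z\|}.
\]
The vector $\tilde\Z$ depends on $\G''$ only through $\G''\tilde u$. So, given $\tilde u$ and $\tilde\Z$, we have $\tilde\zeta\sim N_d(0,\tilde\Pi)$. Let $\zeta_n$ be its image under the plane rotation taking $\tilde u$ to $u$. Then $\zeta_n\sim N_d(0,\Pi)$ and $\zeta_n-\tilde\zeta=o_p(\sqrt d)$.

By Step 1 and \eqref{eq:overlap}, the middle term is $(O_p(\alpha)+o_p(1))\sqrt{d/n}$ for small $\alpha$. By equicontinuity, $q_n(\rho_0)/q_n(\rho)\to1$ as $\alpha\to0$, uniformly in $n$. So the remainder in the theorem, divided by $\sqrt d$, vanishes in probability when $n\to\infty$ and then $\alpha\to0$. This holds along every sequence of models and parameters, hence uniformly. A diagonal choice of $\alpha=\alpha_n$, slow enough that also $N,R\le\log n$, completes the proof.
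\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:naive}]
Since $\EE[Z_i\mid Y_i]=\tanh\rho Y_i$,
\[
q_n-\qi=\frac1n\sum_i\EE(\hat Z_i-\tanh\rho Y_i)^2 .
\]
Let $V_i=\sum_jJ_{ij}Y_j$, so that $\EE V_i^2\le\beta^2(1+\rho^2)$. Using $\EE[\tanh\rho Y_i\mid\Z]=\qi Z_i$,
\[
\frac1n\sum_i\EE\big[(\hat Z_i-\tanh\rho Y_i)V_i\big]=\frac1n\sum_i\EE\big[(Z_i-\tanh\rho Y_i)V_i\big]=\rho(1-\qi)e_n .
\]
Cauchy--Schwarz gives the lower bound.

For the upper bound, let $H_i=\sum_jJ_{ij}Z_j$. Revealing all the other labels gives
\[
\EE\hat Z_i^2\le\EE\tanh^2(\rho Y_i+H_i)\le\qi+2\EE|H_i|.
\]
As $|H_i|\le\beta$, we have $\EE H_i^2\le C\,\EE[H_i\tanh H_i]=C\,\EE[H_iZ_i]$. The last quantity has average $Ce_n$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:twopoint}}
We keep the notation $\Av$, $m_*$, $\Delta$, $\W$ and $M_i$ of Section \ref{sec:pf-local}. From that section we use only Lemma \ref{lem:trunc}.

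We need the Edwards--Sokal coupling \cite{Gri}. Given $\Z\sim\QQ_0$, open each pair $e=xy$ with $Z_x=Z_y$ independently with probability $p_e=1-e^{-2J_e}$. The set $\omega$ of open pairs has law
\[
\varphi_0(\omega)\propto2^{\#\{\text{clusters of }\omega\}}\prod_{e\in\omega}(e^{2J_e}-1).
\]
Given $\omega$, the labels are independent fair signs, one for each cluster. In particular $\la Z_xZ_y\ra_0=\varphi_0(x\leftrightarrow y)$. The law $\varphi_0$ satisfies the FKG inequality and is stochastically increasing in $\J$.

Write $\varphi_\delta$ for the same law with couplings $(1-\delta)\J$. Let $C_x$ be the cluster of $x$, and let $\cL_K=\{x:|C_x|\ge K\}$. The proof has three parts. We first compare the plus phase with a slightly weakened zero-field model. We deduce that large clusters have density at least $m_*$. We then show that nearby vertices rarely lie in different large clusters.

\subsection{A moment comparison}
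For $\delta\in(0,1/2]$, let $\la\cdot\ra'$ denote expectation in the zero-field model with couplings $(1-\delta)\J$. Recall that $\la\cdot\ra_\delta$ refers to couplings $\J$ and field $\delta$.

\begin{lemma}\label{lem:current}
For every even $k\ge4$ there are $\epsilon_i\ge0$ such that
\[
\la M_i^k\ra_\delta\le k^2\la M_i^{k-2}\ra'+\epsilon_i,\qquad\frac1n\sum_i\epsilon_i\le C\sqrt\delta,
\]
where $C$ depends only on $(k,t,\beta)$.
\end{lemma}

\begin{proof}
\textbf{Step 1: Random currents.} Replace each pair $e$ by an \emph{ordinary} edge of weight $(1-\delta)J_e$ and a \emph{special} edge of weight $\delta J_e$. Join every vertex to an extra vertex by a special edge of weight $\delta$. Denote all these weights by $c_e$. A current $\fn$ assigns a nonnegative integer to each edge, and has weight $w(\fn)=\prod_ec_e^{\fn_e}/\fn_e!$. Its source set $\partial\fn$ consists of the vertices with odd total incident current.

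For even $A\subseteq\{1,\dots,n\}$, consider the pairs $(\fn_1,\fn_2)$ such that $\partial\fn_1=A$, $\partial\fn_2=\emptyset$, and $\fn_2$ uses only ordinary edges. Let $\mathsf P^A$ give such a pair mass $w(\fn_1)w(\fn_2)/\mathcal Z$, where the constant $\mathcal Z$ makes $\mathsf P^\emptyset$ a probability measure. A \emph{component} is a connected component of the graph of ordinary edges on which $\fn_1+\fn_2>0$. Let $\mathcal F_B$ be the event that every component contains an even number of points of $B$.

The random current expansion and the switching lemma \cite{GHS,ADS} state that $\mathsf P^A$ has total mass $\la Z_A\ra_\delta$, and that for even $B$,
\begin{equation}\label{eq:switch}
\mathsf P^A(\mathcal F_B)=\la Z_AZ_B\ra_\delta\,\la Z_B\ra'\le\la Z_B\ra'.
\end{equation}
Indeed, for fixed $\fn_1+\fn_2$, the ordinary sub-multigraphs with sources $B$ are as many as those with no sources if $\mathcal F_B$ holds, and there are none otherwise.

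The expansion also shows that, under $\mathsf P^\emptyset$, the joint factorial moment of $\fn_1$ of orders $(j_e)$ equals $\prod_ec_e^{j_e}$ times a spin correlation. Consequently:
\begin{quote}
$(*)$ Any polynomial in $\fn_1$ with nonnegative coefficients has mean at most its mean for independent Poisson$(c_e)$ variables.
\end{quote}

\textbf{Step 2: At most two odd components.} Run $k$ independent walks of $t$ steps from $i$, with endpoints $x_1,\dots,x_k$. Let $A$ be the set of vertices that occur an odd number of times among the endpoints. Call a component \emph{odd} if it contains an odd number of points of $A$. The number of odd components is even.

If there are none, $\mathcal F_A$ holds. If there are two, then $\mathcal F_{A\triangle\{x_a\}\triangle\{x_b\}}$ holds for some $a<b$. By \eqref{eq:switch},
\[
\Big\la\prod_jZ_{x_j}\Big\ra_\delta\le\Big\la\prod_jZ_{x_j}\Big\ra'+\sum_{a<b}\Big\la\prod_{j\ne a,b}Z_{x_j}\Big\ra'+\mathsf P^A(\text{at least 3 odd components}).
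\]
Multiply by $\prod_j\W(i,x_j)$ and sum over the endpoints. Since $|M_i|\le1$ and $\W\le\bP^t$, the first claim follows, with $\epsilon_i$ the mean of the last term over the walks.

\textbf{Step 3: Removing the sources.} Call a vertex \emph{flagged} if it meets a special edge on which $\fn_1>0$. By parity, every odd component contains a flagged vertex.

Let $\Gamma$ be the current that counts the traversals of each ordinary edge by the $k$ walks. Since $k$ is even, $\partial\Gamma=A$, so $\fn_1+\Gamma$ has no sources. A step across $e$ has probability $J_e/(2\beta)\le c_e$. Therefore
\[
\PP(\text{the given walks})\,w(\fn_1)\le w(\fn_1)\prod_ec_e^{\Gamma_e}\le w(\fn_1+\Gamma)\prod_e(\fn_1+\Gamma)_e^{\Gamma_e}.
\]

For a pair without sources, call $i$ a \emph{branch point} if the following holds for some $k$ walks of $t$ steps from $i$. Their current satisfies $\Gamma\le\fn_1$, and at least three components of $(\fn_1-\Gamma,\fn_2)$ both meet the walks and contain a flagged vertex. View the ordinary part of $\fn_1$ as a matrix. Summing the last display over the walks and the currents gives
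\[
\epsilon_i\le\mathsf E^\emptyset\big[N_i\,1\{i\text{ is a branch point}\}\big],\qquad N_i=\Big(\sum_x(\I+\fn_1)^t(i,x)\Big)^k .
\]

\textbf{Step 4: Counting branch points.} Choose a maximal set $\mathcal B$ of branch points at pairwise distance more than $2t$ in the graph of ordinary edges of $\fn_1$. The vertex sets of their walks are connected and disjoint.

In the graph that defines components, attach a new leaf to each flagged vertex, and contract each of these vertex sets to a point. For each contracted point there are three leaves that are connected to it, and are separated from each other by its removal. Take a spanning forest, and keep only the paths between the new leaves. Every contracted point has degree at least three in what remains. Hence $|\mathcal B|$ is at most the number of flagged vertices. By $(*)$, $\mathsf E^\emptyset|\mathcal B|\le(1+\beta)\delta n$.

Put $N_i'=\sum_x(\I+\fn_1)^{2t}(i,x)N_x$. By the maximality of $\mathcal B$ and Cauchy--Schwarz,
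\[
\sum_i\epsilon_i\le\mathsf E^\emptyset\sum_{i\in\mathcal B}N_i'\le\big(\mathsf E^\emptyset|\mathcal B|\big)^{1/2}\Big(\sum_i\mathsf E^\emptyset(N_i')^2\Big)^{1/2}.
\]
By $(*)$, we may bound $\mathsf E^\emptyset(N_i')^2$ with a Poisson multigraph in place of $\fn_1$. We have $N_i'\le(1+E_i)^{(k+2)t}$, where $E_i$ counts, with multiplicity, the ordinary edges having an endpoint within distance $3t$ of $i$. In the Poisson multigraph, $E_i$ is stochastically dominated by the population up to generation $3t+1$ of a branching process with Poisson$(\beta)$ offspring. All its moments are bounded in terms of $(t,\beta)$. This proves the second claim.
\end{proof}

\subsection{Density of the large clusters}
\begin{lemma}\label{lem:density}
For every $K\ge1$, $\Av\varphi_0(i\in\cL_K)\ge m_*$.
\end{lemma}

\begin{proof}
Let $\pi(\delta)=\Av\varphi_\delta(i\in\cL_K)$, which is nonincreasing in $\delta$. Fix an even $k\ge4$ and $\eps>0$. Choose $\delta_1\le1/2$ such that $\pi(\delta)\le\pi(\delta_1)+\eps$ for all $\delta\in(0,\delta_1)$.

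\textbf{Step 1: A parameter with small variance.} Opening one pair increases $|\cL_K|$ by at most $2K$. So both $|\cL_K|$ and $2K|\omega|-|\cL_K|$ are increasing. The coefficients $2J_e/(1-e^{-2(1-\delta)J_e})$ are at least $1$. By FKG under $\varphi_\delta$,
\[
-\frac d{d\delta}\EE|\cL_K|=\Cov\Big(|\cL_K|,\sum_{e\in\omega}\frac{2J_e}{1-e^{-2(1-\delta)J_e}}\Big)\ge\Cov(|\cL_K|,|\omega|)\ge\frac{\Var|\cL_K|}{2K}.
\]
Hence each model has some $\delta_2\in[\delta_1/2,\delta_1]$ at which $\Var|\cL_K|\le4Kn/\delta_1$.

Choose $\eta$ in \eqref{eq:W} so that $4K\eta/\delta_1\le\eps^2$. Let $U_i=\sum_{x\in\cL_K}\W(i,x)$, and let $a_i$ be its mean under $\varphi_{\delta_2}$. The entries of $\W^2$ are at most $\eta$, and the events $\{x\in\cL_K\}$ are positively correlated. Thus, under $\varphi_{\delta_2}$,
\[
\frac1n\sum_i\Var U_i\le\frac\eta n\Var|\cL_K|\le\eps^2 .
\]

\textbf{Step 2: An upper bound on $|M_i|$.} Let $\delta<\delta_1/2$. Couple $\varphi_\delta$ above $\varphi_{\delta_2}$. By the choice of $\delta_1$, the resulting increase of $U_i$ has average mean at most $\eps$. So $\Av\EE_{\varphi_\delta}(U_i-a_i)_+\le2\eps$.

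In the Edwards--Sokal coupling, the large clusters contribute at most $U_i$ to $|M_i|$. The other clusters contribute a sum with independent signs, whose second moment is at most $K\eta\le\eps^2$. Hence
\[
\Av\la(|M_i|-a_i)_+\ra'\le3\eps,\qquad\la M_i^{k-2}\ra'\le a_i^{k-2}+k\la(|M_i|-a_i)_+\ra'.
\]

\textbf{Step 3: Taking $k$th roots.} By Jensen's inequality, $(\W m^\delta)_i^k\le\la M_i^k\ra_\delta$. Apply Lemma \ref{lem:current} and Step 2, take $k$th roots, and average using concavity. Since $\Av a\le\pi(0)$,
\[
\Av\W m^\delta\le k^{2/k}\pi(0)^{1-2/k}+\big(3k^3\eps+C\sqrt\delta\big)^{1/k}.
\]
By Lemma \ref{lem:trunc}, the left side is at least $m_*-C_\eta t^{-1/2}$. Let $\delta\to0$, then $t\to\infty$, then $\eps\to0$, and finally $k\to\infty$. This gives $m_*\le\pi(0)$.
\end{proof}

\subsection{Local uniqueness and conclusion}
Let $\mathcal A_{xy}$ be the event that $x$ and $y$ lie in different clusters, both of size at least $K$. Put
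\[
a_r(K)=\frac1n\sum_{x,y}\bP^r(x,y)\varphi_0(\mathcal A_{xy}).
\]

\begin{lemma}\label{lem:unique}
For every $r\ge1$, $\sup a_r(K)\to0$ as $K\to\infty$.
\end{lemma}

\begin{proof}
\textbf{One step.} Condition on $\Z$, and call $e=xy$ \emph{active} if $Z_x=Z_y$. The active pairs are open independently. Color each vertex green independently with probability $1/K$, and call a cluster green if it has a green vertex. For a cluster $C$, let
\[
\xi(C)=\sum_{e\text{ active, meeting }C}\big(p_e-1\{e\in\omega\}\big).
\]

The event that $e$ meets a green cluster does not depend on the state of $e$. So the sum of $p_e-1\{e\in\omega\}$ over the active pairs that meet a green cluster has mean zero. A pair that meets two green clusters is closed, and is counted twice in $\sum_{C\text{ green}}\xi(C)$. Therefore
\[
\sum_ep_e\PP(e\text{ is active and meets two green clusters})=\EE\sum_{C\text{ green}}\xi(C)\le\sum_x\EE\frac{|\xi(C_x)|}{\max(K,|C_x|)}.
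\]

Explore $C_x$ one vertex at a time, revealing all pairs at that vertex. The partial sums of $\xi(C_x)$ form a martingale whose increments have conditional variance at most $2\beta$. Stopping it after $j$ steps gives $\EE[|\xi(C_x)|1\{|C_x|\le j\}]\le\sqrt{2\beta j}$. Summing over $j=K,2K,4K,\dots$ bounds the last display by $Cn/\sqrt K$.

On $\mathcal A_{xy}$, the pair $xy$ is active and both clusters are green with conditional probability at least $(1-e^{-1})^2/2$. Also $p_e\ge cJ_e$, with $c$ depending on $\beta$. Hence $a_1(K)\le C/\sqrt K$.

\textbf{More steps.} Consider a walk that goes from $x$ to $x'$ in one step, and then to $y$ in $r$ steps. On $\mathcal A_{xy}$ there are three cases. If $x'\in C_y$, then $\mathcal A_{xx'}$ holds. If $x'\in C_x$, then $\mathcal A_{x'y}$ holds. Otherwise, opening $e=xx'$ produces a configuration in $\mathcal A_{x'y}$, and multiplies the probability by $(e^{2J_e}-1)/2\ge\bP(x,x')$.

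Summed over $x$ with weights $\bP(x,x')$, the third case has probability at most $\EE[\deg_\omega(x')1_{\mathcal A_{x'y}}]$. Since $\EE\deg_\omega(x')^2\le2\beta+4\beta^2$, Cauchy--Schwarz gives
\[
a_{r+1}(K)\le a_1(K)+a_r(K)+C\sqrt{a_r(K)}.
\]
The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:twopoint}]
Fix $h>0$, and put $\pi_x=\varphi_0(x\in\cL_K)$. By the Edwards--Sokal coupling, $m_x^h$ is the mean of $\tanh(h|C_x|)$ under $\varphi_0$ reweighted by $\prod_C\cosh(h|C|)$. Both functions are increasing in $\omega$. So FKG gives $m_x^h\ge\tanh(hK)\pi_x$. With Lemma \ref{lem:density},
\[
\Av(m^h-\pi)_+=\Av(m^h-\pi)+\Av(\pi-m^h)_+\le\Delta(h)+1-\tanh(hK).
\]
Again by FKG, $\la Z_xZ_y\ra_0\ge\pi_x\pi_y-\varphi_0(\mathcal A_{xy})$. Hence
\[
\big(m_x^hm_y^h-\la Z_xZ_y\ra_0\big)_+\le(m_x^h-\pi_x)_++(m_y^h-\pi_y)_++\varphi_0(\mathcal A_{xy}).
\]
Average with weights $\bP^r(x,y)/n$, pass to the limit along the ultrafilter, and let $K\to\infty$. By Lemma \ref{lem:unique},
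\[
\Av\Big[\sum_y\bP^r(i,y)\big(m_i^hm_y^h-\la Z_iZ_y\ra_0\big)_+\Big]\le2\Delta(h)
\]
for every sequence of models.

If the lemma were false, there would be a sequence of models, and of fields tending to zero, along which its sum stays above some $c>0$. The sum is nondecreasing in the field. So the last display would give $c\le2\Delta(h)$ for every $h>0$. This contradicts $\Delta(h)\downarrow0$.
\end{proof}

\end{document}
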